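\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}

\title{String vertices with ghosts from BRST invariance alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that BRST invariance and ghost number, the two properties usually checked after sewing, characterize string vertices. No overlap identity is assumed. Every BRST invariant product of a matter functional and a ghost functional comes from a unique compact Riemann surface, and its ghost number obeys a sharp bound. At the largest ghost number allowed by the genus, the vertex is the usual string integrand, including the measure. In particular, all ghost insertions that make a sewn tree vertex BRST invariant with the correct ghost number give the same vertex up to a constant.
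\end{abstract}

\begin{flushright}PACS number: 11.25\end{flushright}

\section{Introduction}

The first multi-string vertices were found algebraically, by sewing three-string vertices, and their description by Riemann surfaces came afterwards. Modern treatments run in the opposite direction. They start from a surface with local coordinates, define the vertex by overlap identities, and deduce gauge invariance. Here we show that the surface, the overlap identities and the measure can all be deduced from gauge invariance.

In \cite{NW}, tree vertices without ghosts were sewn in the Group Theoretic approach, where the decoupling of null states fixes the measure once the overlap identities are given \cite{NW2}. Ghosts were added to the vertices in \cite{FW}. In \cite{S}, two such vertices were sewn into
\begin{equation}\label{comp}
U_c=U_1G{\cal P}U_2^\dagger\ ,
\end{equation}
where ${\cal P}$ is a conformal transformation and $G$ is an extra ghost insertion. For one choice of $G$, it was checked that $U_c$ is BRST invariant and has the ghost number of a tree vertex. That paper also observes that infinitely many insertions, of the types $b$, $bcb$, $bcbcb,\dots$, have the right ghost number, and it asks whether BRST invariance is enough to determine $G$.

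More general results are the gluing theorem of \cite{LPP,AKT}, the rigorous sewing theory of \cite{H}, and the operator formalism \cite{AG,Z}, which produces BRST invariant integrands in every genus. All of them take the surface as given. The known tests for a squeezed state to come from a surface \cite{BR,FK} are relations among its Neumann coefficients, and a necessary condition for the BRST invariance of such states was used in \cite{BMT}. We know of no earlier proof that BRST invariance implies the existence of a surface.

We begin with the notation. A vertex has $N\geq1$ legs, and leg $i$ carries a formal variable $\xi_i$. Let $H=\bigoplus_i\C((\xi_i))$, and let $H_+$ be its subring of power series. The space $\W$ of formal vector fields consists of the series
\begin{equation}
u=\sum_{i,n}u^i_n\ell^i_n\ ,\qquad \ell^i_n=\xi_i^{n+1}\partial_{\xi_i}\ ,
\end{equation}
with $n$ bounded below. We use the bracket $[u,v]=u'v-uv'$, so that $[\ell_n,\ell_m]=(n-m)\ell_{n+m}$, and we write $u(f)=uf'$. The fields with $n\geq s$ on every leg form the subspace $\W_s$. A formal quadratic differential $\phi$ pairs with $u$ through the sum of residues $\langle\phi,u\rangle$. These pairings are exactly the linear forms that vanish on some $\W_s$, and the symbol $\perp$ refers to them.

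The matter space $M$ is any vector space with $N$ commuting Virasoro algebras $L^i_n$ of central charge 26, in which each state is annihilated by $L^i_n$ for large $n$. The ghost space is the usual Fock space of finite combinations of oscillator states. We put
\begin{equation}
L(u)=\sum u^i_nL^i_n\ ,\qquad b(u)=\sum u^i_nb^i_n\ ,\qquad c(\phi)=\sum\langle\phi,\ell^i_n\rangle c^i_{-n}\ .
\end{equation}
The BRST charge is $Q=\sum c^i_{-n}L^i_n+Q_{\rm gh}$, where $Q_{\rm gh}$ contains only ghosts. The complete generators $\cL(u)=\{Q,b(u)\}$ satisfy
\begin{equation}
\{b(u),c(\phi)\}=\langle\phi,u\rangle\ ,\quad [\cL(u),b(v)]=b([u,v])\ ,\quad [\cL(u),\cL(v)]=\cL([u,v])\ .
\end{equation}
For closed strings, left and right movers count as separate legs.

By a {\sl vertex} we mean a product
\begin{equation}
U(x)=X(x)\otimes Y(x)
\end{equation}
of a linear functional $X$ on the matter space and a linear functional $Y$ on the ghost space. Their matrix elements are smooth functions of $d\geq0$ integration variables $x^a$, which range over a connected open set. Nothing else is assumed about $X$ or $Y$. The vertex has {\sl ghost number} $\nu$ if $Y$ vanishes on states of any other ghost number, where the $SL(2)$ vacuum counts 0, each $c$ counts $+1$ and each $b$ counts $-1$. It is {\sl BRST invariant} if there are smooth ghost functionals $Y^a$ such that
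\begin{equation}\label{brst}
UQ=\partial_aU^a\ ,\qquad U^a=X\otimes Y^a\ .
\end{equation}
Repeated indices $a$ are summed. This is the kind of total derivative that occurs in \cite{S,AG,Z}. Some restriction on $U^a$ is needed, since every form of top degree is locally exact. For $d=0$ the condition is just $UQ=0$.

A {\sl marked surface} is a compact Riemann surface $\Sigma$, possibly disconnected, with distinct points $z_1,\dots,z_N$, at least one on each component, and with $\xi_i$ a formal local coordinate at $z_i$. We denote by $\cO\subset H$ and $\T\subset\W$ the meromorphic functions and vector fields that are regular away from the $z_i$. We write $\chi$ for the sum of $1-g$ over the components, $g$ being the genus.

Our results are the following. A nonzero BRST invariant vertex determines a marked surface, and
\begin{equation}\label{bound}
\nu\leq d+3\chi-\delta\ ,
\end{equation}
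where $\delta\geq0$ is the finite number of Virasoro Ward identities of that surface which $X$ fails to satisfy (Theorem \ref{t1}). If $\nu=d+3\chi$, the vertex is the integrand of the operator formalism, and $X$ fixes $Y$ up to a constant (Theorem \ref{t2}). For connected Gaussian vertices this characterizes the usual tree vertices (Theorem \ref{t3}), and for (\ref{comp}) it answers the question of \cite{S} (Corollary \ref{c1}).

\section{Matter case}

We shall measure a subspace $\fs\subset\W$ by
\begin{equation}
h^0(\fs)=\dim(\fs\cap\W_0)\ ,\qquad h^1(\fs)=\dim\W/(\fs+\W_0)\ .
\end{equation}
When both are finite, we call $\fs$ {\sl Fredholm} and put $\ind\fs=h^1-h^0$. If $\fs\subset\fs'$ are both Fredholm, then $\dim\fs'/\fs=\ind\fs-\ind\fs'$. For a marked surface, the Riemann--Roch theorem gives
\begin{equation}\label{rr}
\ind\T=N-3\chi\ .
\end{equation}
We shall also use the strong residue theorem \cite{FB}. It says that a formal $k$-differential extends to a meromorphic one, regular away from the $z_i$, if and only if its residue pairing with every such meromorphic $(1-k)$-differential vanishes.

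Let $X\neq0$ be a matter functional. Its {\sl Ward algebra} is
\begin{equation}
\g=\{u\in\W\ :\ XL(u)\in\C X\}\ .
\end{equation}
This is a Lie algebra, because $[L(u),L(v)]$ differs from $L([u,v])$ by a number. It is also closed: if $u\in\g+\W_s$ for all $s$, then $u\in\g$. Indeed, $\g$ is defined by the equations $X(L(u)\psi)=0$ with $\psi\in\ker X$, and each of these holds on $\W_s$ for large $s$.

In this section we assume that $h^1(\g)$ is finite. In the next one we shall see that BRST invariance forces this. A subspace of finite codimension among the polar parts on leg $i$ misses only finitely many leading terms. Hence there is an $n_0\geq1$ such that, for every $i$ and every $n\geq n_0$, the algebra $\g$ contains a field
\begin{equation}\label{y}
y^i_n=\ell^i_{-n}+(\mbox{higher terms on leg }i)+(\mbox{an element of }\W_0)\ .
\end{equation}

Our first step is to show that $h^0(\g)$ is finite too. If it is not, there are a leg $i$ and arbitrarily large $m$ for which $\g$ contains a field $v\in\W_m$ with $v^i_m=1$. Fix integers $r<s$. For $m$ large, $[v,y^i_{m-r}]$ begins with $(2m-r)\ell^i_r$ on leg $i$ and lies in $\W_s$ on the other legs. Combining these brackets for $r,r+1,\dots,s-1$ gives $\ell^i_r\in\g+\W_s$. Since $\g$ is closed, it contains every $\ell^i_r$. But then
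\begin{equation}
0=X[L^i_1,L^i_{-1}]=2XL^i_0\ ,\qquad 0=X[L^i_2,L^i_{-2}]=X(4L^i_0+13)\ ,
\end{equation}
so $X=0$, a contradiction. Thus $\g$ is Fredholm.

The second step is to extract a ring of functions from $\g$. For this we use Razmyslov's idea \cite{R}, also used recently in \cite{Ma}, of expressing multiplication by a Wronskian through brackets.\footnote{A related theorem of \cite{BI} treats subalgebras of the vector fields on a given curve. We give a full argument because here no curve is given.} With $\eta=u_2u_3'-u_3u_2'$, we have
\[
[u_1,[[u_2,u_3],v]]=-u_1\eta v''+u_1'\eta v'+(u_1\eta''-u_1'\eta')v\ .
\]
The cyclic sums of $u_1\eta$ and $u_1'\eta$ vanish. Those of $u_1\eta''$ and $-u_1'\eta'$ both equal the Wronskian determinant $\Wr(u_1,u_2,u_3)$. Therefore
\begin{equation}\label{wr}
\sum_{\rm cyclic}[u_1,[[u_2,u_3],v]]=2\Wr(u_1,u_2,u_3)\,v\ ,
\end{equation}
and the ring
\begin{equation}
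R=\{f\in H\ :\ f\g\subset\g\}
\end{equation}
contains the Wronskian of any three elements of $\g$.

For distinct $l,m,n\geq n_0$, the function $\Wr(y^i_l,y^i_m,y^i_n)$ has a pole of order exactly $l+m+n$ on leg $i$, since its leading coefficient is a Vandermonde determinant. It is regular on the other legs. So $R$ contains functions with a pole of any large order on one leg only. Now fix $u_0\in\g$ which is nonzero on every leg. Then $Ru_0\subset\g$, and since $\g$ is Fredholm, $R\cap f H_+$ is finite dimensional for every $f\in H$.

The third step is the usual construction of a curve from a ring of Laurent series \cite{Mu}. Choose $t\in R$ with a pole on every leg, and let $k$ be the sum of the orders of these poles. For large $n$, there are $e_1,\dots,e_k\in R\cap t^{n+1}H_+$ that give a basis of $t^{n+1}H_+/t^nH_+$. They form a basis of $H$ over $\C((1/t))$. Subtracting leading terms shows that
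\[
R=(R\cap t^nH_+)+\textstyle\sum_j\C[t]e_j\ ,
\]
where the first summand is finite dimensional. Hence $R$ is a finite $\C[t]$-module, and $K=\C(t)R$ has the basis $e_j$ over $\C(t)$. In particular
\begin{equation}\label{KH}
K\otimes_{\C(t)}\C((1/t))=H\ .
\end{equation}
As $K\subset H$ has no nilpotents, it is a product of function fields. It is thus the ring of meromorphic functions on a compact Riemann surface $\Sigma$. The left side of (\ref{KH}) is the product of the completions of $K$ at the poles of $t$. So these poles are $N$ points $z_i$, every component contains one of them, and $\xi_i$ is a formal coordinate at $z_i$. Since $R$ is integral over $\C[t]$, we have $R\subset\cO$.

The last step is to locate $\g$ on $\Sigma$. For $u,v\in\g$ and $f\in R$,
\[
u(f)\,v=f[u,v]-[u,fv]\in\g\ ,
\]
so $u(R)\subset R$. In particular $u=u(t)\partial_t$ is a meromorphic vector field. It has no pole away from the $z_i$, by Seidenberg's theorem \cite{Se} or by the following argument. Suppose it had a pole of order $p\geq1$ at such a point. A function with a simple zero there is a ratio of two elements of $R$, so one of the two has order not divisible by $p+1$. Each application of $u$ lowers that order by exactly $p+1$. We eventually obtain an element of $R$ with a pole, which is impossible. Hence $\g\subset\T$, and the codimension is finite because both spaces are Fredholm.

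Since $\cO\subset\C(t)R$ is a finite $\C[t]$-module, there is a polynomial $q\neq0$ with $q(t)\cO\subset R$. Therefore
\begin{equation}\label{div}
\cO\,q(t)u_0\subset\g\subset\T\ .
\end{equation}
The surface is unique, because $K$ is the set of ratios $u/v$, with $v$ nonzero on every leg, of elements of any subspace of finite codimension in $\T$. We have proved:

\begin{lemma}\label{l1}
If $X\neq0$ and $h^1(\g)$ is finite, there is a unique marked surface for which $\g$ is a subalgebra of finite codimension $\delta$ in $\T$, and $\ind\g=N-3\chi+\delta$. In particular, if $\g$ contains the algebra $\T$ of some marked surface, then it equals that algebra.
\end{lemma}

By (\ref{div}), $X$ satisfies the Ward identity of every field in $\T$ that vanishes on a certain divisor. This is the behaviour of a correlation function with insertions at finitely many further points. When $\delta=0$, all the identities hold and $X$ is a Virasoro conformal block.

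We now specialize to 26 free bosons, with $[\alpha^{\mu i}_n,\alpha^{\rho j}_m]=n\eta^{\mu\rho}\delta^{ij}\delta_{n,-m}$ and $\alpha^i_0=p_i$. The space $M$ is the sum of the Fock spaces with $\sum p_i=0$. We call $X$ {\sl Gaussian} if
\begin{equation}\label{gauss}
X=\langle0|\exp\Big(\frac12\sum_{i,j}\sum_{n,m\geq0}S^{ij}_{nm}\,\alpha^i_n\cdot\alpha^j_m\Big)\ ,
\end{equation}
where $\langle0|$ projects on the oscillator ground states and $S$ is an arbitrary symmetric matrix. For $f=\sum f^i_n\xi_i^n$, put $\alpha(f)=\sum f^i_n\alpha^i_n$, and let $A$ be the space of all $f$ with $X\alpha(f)=0$. It is spanned by the constant $1=(1,\dots,1)$ and by
\begin{equation}\label{fin}
f_{i,n}=\xi_i^{-n}-n\sum_j\sum_{m\geq0}S^{ij}_{nm}\xi_j^m\ ,\qquad n\geq1\ .
\end{equation}
Indeed, these series belong to $A$, and evaluation on states with at most one oscillator shows that $A\cap H_+=\C1$. From $[L(u),\alpha(f)]=-\alpha(u(f))$ and from the commutator of two $\alpha$'s we obtain
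\begin{equation}\label{A}
u(A)\subset A\quad(u\in\g)\ ,\qquad \sum_i{\rm Res}\,f_1\,df_2=0\quad(f_1,f_2\in A)\ .
\end{equation}
Fix $f_0\in A$ with a pole on every leg.

Suppose that $\Sigma$ is disconnected, so that its legs split into sets $I$ and $J$ lying on different components. Let $\cO_I$ be the functions in $\cO$ supported on the components of $I$. By (\ref{div}) and (\ref{A}), $A$ contains $\cO_I\,q(t)u_0(f_0)$. These series vanish on $J$, and their polar parts have finite codimension among all polar parts on $I$. By (\ref{fin}), the block
\begin{equation}\label{block}
(S^{ij}_{nm})\ ,\qquad i\in I\ ,\ j\in J\ ,\ n,m\geq1\ ,
\end{equation}
then has finite rank. We call a Gaussian {\sl connected} if (\ref{block}) has infinite rank for every splitting of the legs into two nonempty sets.

Suppose instead that $\Sigma$ is a sphere and $\delta=0$. Take a coordinate $z$ with $z_N=\infty$, so that $\cO$ is a principal ideal domain and $\g=\cO\partial_z$. The $\cO$-module $E$ generated by $\partial_zA$ lies in $A$ and is stable under $\partial_z$. For $e\in E$, $f\in A$ and $\varphi\in\cO$, equation (\ref{A}) gives $\sum{\rm Res}\,\varphi e\,df=0$. By the strong residue theorem, $e\,\partial_zf\in\cO$, so $E\cdot E\subset\cO$.

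Thus $(\partial_zf_0)E$ is an ideal of $\cO$, and $E=\cO e$ for some $e$ which is invertible in $H$. Stability under $\partial_z$ implies that $e^2$ has no zeros away from the $z_i$, so
\[
e^2={\rm const}\prod_{i<N}(z-z_i)^{k_i}\ .
\]
Each $k_i$ is even, since $e$ is a Laurent series in $\xi_i$. After dividing $e$ by a unit of $\cO$, we have $e^2=1$. Then $e\in A\cap H_+=\C1$, and so $\cO=E\subset A$. On the sphere $\cO$ contains every polar part, and therefore $A=\cO$. This gives:

\begin{lemma}\label{l2}
Let $X$ be Gaussian, with $h^1(\g)$ finite. If $X$ is connected, so is $\Sigma$. If $\Sigma$ is a sphere and $\delta=0$, then $X$ satisfies the overlap identities of the oscillators: $X\alpha(f)=0$ if and only if $f\in\cO$.
\end{lemma}

\section{Inclusion of ghosts}

We now show that the ghost factor supplies the finiteness assumed above, and that its ghost number controls both the genus and $\delta$.

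\subsection{Counting the ghost number}

Let $\fs\subset\W$ be a subspace, and let $Y\neq0$ satisfy $Yc(\fs^\perp)=0$. Then $h^1(\fs)$ is finite. To see this, take a state $\omega$ with $Y(\omega)\neq0$, and $k$ so large that all $c^i_n$ with $n>k$ annihilate it. If $h^1(\fs)$ were infinite, there would be a nonzero $\phi\in(\fs+\W_{-k})^\perp$, and it would satisfy $c(\phi)\omega=0$. Choosing $v$ with $\langle\phi,v\rangle=1$, we would get
\[
Y(\omega)=Y\big(c(\phi)b(v)\omega\big)+Y\big(b(v)c(\phi)\omega\big)=0\ .
\]

Now let $\fs$ be Fredholm. We change the Fock vacuum in the standard way (compare \cite{AG}). The state $|{\downarrow}\rangle=\prod_ic^i_1|0\rangle$ has ghost number $N$ and is annihilated by $b(\W_0)$ and $c(\W_0^\perp)$. Choose a complement of $\fs\cap\W_0$ in $\W_0$ that contains some $\W_k$. Add to it $h^1$ fields $w_j$ spanning a complement of $\fs+\W_0$ in $\W$. The result is a subspace $\fp$ with $\W=\fs\oplus\fp$. Choose also $h^0$ elements $\phi_l\in\fp^\perp$ that give a basis of the dual of $\fs\cap\W_0$. Then
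\begin{equation}
\omega_0=\prod_jb(w_j)\prod_lc(\phi_l)\,|{\downarrow}\rangle
\end{equation}
is nonzero, has ghost number $N-\ind\fs$, and is annihilated by $b(\fp)$ and $c(\fp^\perp)$.

The Fock space is irreducible, so it has a basis of monomials in the mutually anticommuting operators $b(\fs)$ and $c(\fs^\perp)$ acting on $\omega_0$. The condition $Yc(\fs^\perp)=0$ says that $Y$ vanishes on all monomials containing a $c$. The condition $Yb(\fs)=0$ says the same for $b$. In either case, the only remaining monomial of ghost number $N-\ind\fs$ is $\omega_0$. We conclude:

\begin{lemma}\label{l3}
If $Y\neq0$ and $Yc(\fs^\perp)=0$, then $h^1(\fs)$ is finite. If also $\fs$ is Fredholm and $Y$ has ghost number $\nu$, then $\nu\leq N-\ind\fs$. In ghost number $N-\ind\fs$, the conditions $Yc(\fs^\perp)=0$ and $Yb(\fs)=0$ are equivalent, and their solutions form a one dimensional space.
\end{lemma}

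\subsection{Consequences of BRST invariance}

Let $U$ satisfy (\ref{brst}). To each ghost state $\omega$ we associate
\begin{equation}
u_\omega=\sum_{i,n}Y(c^i_{-n}\omega)\,\ell^i_n\ ,\qquad\mbox{so that}\qquad \langle\phi,u_\omega\rangle=Y(c(\phi)\omega)\ .
\end{equation}
This series belongs to $\W$, since $c^i_{-n}\omega=0$ for very negative $n$. Evaluating (\ref{brst}) on $\omega$, with the matter state left arbitrary, we find
\begin{equation}\label{key}
XL(u_\omega)=Y^a(\omega)\,\partial_aX+\big[\partial_aY^a(\omega)-Y(Q_{\rm gh}\omega)\big]X\ .
\end{equation}

Fix a point $x$ where $U\neq0$, and define
\begin{equation}
\fa=\{u\in\W\ :\ XL(u)\in{\rm span}(X,\partial_1X,\dots,\partial_dX)\}\ .
\end{equation}
This space contains $\g$ with some codimension $r\leq d$. By (\ref{key}), every $u_\omega$ lies in $\fa$, which means that
\begin{equation}\label{Yc}
Yc(\fa^\perp)=0\ .
\end{equation}
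By Lemma \ref{l3}, $h^1(\fa)$ is finite, and hence so is $h^1(\g)$. Lemma \ref{l1} now provides the surface. It also shows that $\fa$ is Fredholm, with $\ind\fa=N-3\chi+\delta-r$. A second use of Lemma \ref{l3} gives
\begin{equation}\label{count}
\nu\leq N-\ind\fa=r+3\chi-\delta\ .
\end{equation}
We have obtained our first result.

\begin{theorem}\label{t1}
Let $U=X\otimes Y$ be a BRST invariant vertex with $d$ integration variables. At each point where $U\neq0$, there is a unique marked surface such that the Ward algebra of $X$ has finite codimension $\delta$ in $\T$. If $U$ has ghost number $\nu$, then $\nu\leq d+3\chi-\delta$.
\end{theorem}

The integrands of \cite{AG,Z} reach the bound with $\delta=0$ in every genus. The term $\delta$ is also needed. Take the usual tree vertex with $N+1$ legs, and saturate the last leg with an on-shell tachyon $c_1|k\rangle$. The result is BRST invariant and has $\nu=d+2$. Its Ward algebra contains the fields of $\T$ that vanish at $z_{N+1}$, and by the bound it contains no others. So $\delta=1$, and the bound is again reached.

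\subsection{Recovering the overlap identities}

We now assume that $U$ vanishes nowhere and that $\nu=d+3\chi$ at every point. Then (\ref{count}) forces $\delta=0$, $r=d$ and $\nu=N-\ind\fa$. Hence $\g=\T$, and Lemma \ref{l3} gives
\begin{equation}\label{Yb}
Yb(\fa)=0\ .
\end{equation}
We work near a given point. A family of vector fields or differentials is called smooth if its coefficients are smooth and its pole order is bounded.

Since $r=d$, the functionals $X,\partial_1X,\dots,\partial_dX$ are linearly independent. We may therefore choose states $\psi^a(x)$, varying smoothly in a fixed finite dimensional subspace of $M$, with $X(\psi^a)=0$ and $(\partial_kX)(\psi^a)=\delta^a_k$. The formula $\langle\phi^a,u\rangle=X(L(u)\psi^a)$ defines smooth differentials $\phi^a\in\T^\perp$, and
\[
XL(u)\equiv\langle\phi^a,u\rangle\,\partial_aX\pmod{\C X}\qquad(u\in\fa)\ .
\]
Comparison with (\ref{key}) gives
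\begin{equation}\label{Ya}
Y^a=Yc(\phi^a)\ .
\end{equation}

For $u\in\fa$, equation (\ref{Yb}) implies $u_{b(u)\omega}=Y(\omega)u$. So, at any point, every element of $\fa$ has the form $u_{\omega'}$ for a fixed state $\omega'$, and thus extends to a smooth section of $\fa$. We can then choose smooth $v_k\in\fa$ with $\langle\phi^a,v_k\rangle=\delta^a_k$. Replacing a section $u$ by $u-\langle\phi^a,u\rangle v_a$, we see that every element of $\T$ extends to a smooth section of $\T$.

Define
\begin{equation}
\Omega=Yc(\phi^d)\cdots c(\phi^1)\ ,\qquad V=X\otimes\Omega\ .
\end{equation}
Moving $b$'s to the left and using (\ref{Yb}), we obtain
\begin{equation}\label{UV}
U=Vb(v_1)\cdots b(v_d)\ ,\qquad Vb(u)=0\quad(u\in\T)\ .
\end{equation}
The functional $\Omega$ has ghost number $3\chi=N-\ind\T$. By Lemma \ref{l3}, it is the only one of that ghost number annihilated by $b(\T)$, up to a factor, and
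\begin{equation}\label{Vc}
Vc(\phi)=0\qquad(\phi\in\T^\perp)\ .
\end{equation}
By the strong residue theorem, $\T^\perp$ consists of the meromorphic quadratic differentials regular away from the $z_i$. So (\ref{UV}) and (\ref{Vc}) are the ghost overlap identities in integrated form.

For $u\in\T$, the functional $V\cL(u)$ is again $X$ times a ghost functional of ghost number $3\chi$ annihilated by $b(\T)$. Hence $V\cL(u)=\lambda(u)V$, where $\lambda$ vanishes on $[\T,\T]$. Fields in $\T$ realize every 2-jet at any point other than the $z_i$, so their Wronskians generate the unit ideal of $\cO$. Identity (\ref{wr}) then gives $[\T,\T]=\T$, and
\begin{equation}\label{VL}
V\cL(u)=0\qquad(u\in\T)\ .
\end{equation}

It remains to find the dependence on $x$, that is, the measure. By the choice of $v_k$,
\begin{equation}\label{dX}
\partial_kX=XL(v_k)+\kappa_kX
\end{equation}
with smooth functions $\kappa_k$. Put $\nabla_ku=\partial_ku+[v_k,u]$. If $u$ is a smooth section of $\T$, differentiating $XL(u)\in\C X$ and using (\ref{dX}) gives $XL(\nabla_ku)\in\C X$. Likewise, $\partial_k\partial_aX=\partial_a\partial_kX$ gives $XL(\nabla_kv_a-\partial_av_k)\in\C X$. Thus
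\begin{equation}\label{nabla}
\nabla_ku\in\T\ ,\qquad \nabla_kv_a-\partial_av_k\in\T\ .
\end{equation}
The first relation says that $v_k$ describes the change of the marked surface with $x^k$, so it is a Schiffer vector.

For any functional $Z$ on the full state space, write $D_kZ=\partial_kZ-Z\cL(v_k)$. Then
\begin{equation}\label{leib}
D_k\big(Zb(u)\big)=(D_kZ)b(u)+Zb(\nabla_ku)\ .
\end{equation}
By (\ref{dX}), $D_kV$ is $X$ times a ghost functional of ghost number $3\chi$. By (\ref{UV}), (\ref{nabla}) and (\ref{leib}), it is annihilated by $b(\T)$. Therefore $D_kV=\lambda_kV$ for some functions $\lambda_k$.

We now compute $D_kU$ in two ways. From (\ref{Ya}) and (\ref{UV}), $U^ab(w)$ is obtained from $U=Vb(v_1)\cdots b(v_d)$ by replacing $v_a$ with $w$. Applying (\ref{leib}) to each factor and using the second relation in (\ref{nabla}), we get
\begin{equation}\label{one}
D_kU=\lambda_kU+U^ab(\partial_av_k)\ .
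\end{equation}
On the other hand, $Ub(v_k)=0$ and $U^ab(v_k)=\delta^a_kU$. Multiplying (\ref{brst}) by $b(v_k)$ therefore gives
\begin{equation}\label{two}
U\cL(v_k)=UQb(v_k)=(\partial_aU^a)b(v_k)=\partial_kU-U^ab(\partial_av_k)\ .
\end{equation}
Equations (\ref{one}) and (\ref{two}) agree only if $\lambda_k=0$. So
\begin{equation}\label{flat}
\partial_kV=V\cL(v_k)\ .
\end{equation}

Finally, let $X\otimes\tilde Y$ be another BRST invariant vertex of ghost number $\nu$, which is allowed to vanish at some points. It also obeys (\ref{key}), and hence (\ref{Yc}) and (\ref{Ya}). By Lemma \ref{l3}, $\tilde Y=fY$ with $f$ smooth, and then $\tilde Y^a=fY^a$. Its BRST equation reduces to $(\partial_af)U^a=0$. Multiplying by $b(v_k)$ gives $\partial_kf=0$. Collecting these results, we have:

\begin{theorem}\label{t2}
Let $U=X\otimes Y$ be BRST invariant and nowhere zero, with $\nu=d+3\chi$ at every point. Then $\delta=0$, and locally
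\[
U=Vb(v_1)\cdots b(v_d)\ ,\qquad \partial_aV=V\cL(v_a)\ ,
\]
where $V=X\otimes\Omega$ is annihilated by $b(\T)$, $c(\T^\perp)$ and $\cL(\T)$. Any other BRST invariant vertex with the same matter part and ghost number is a constant multiple of $U$.
\end{theorem}

These are the equations from which the operator formalism starts, and from which it deduces BRST invariance \cite{AG,Z}. Theorem \ref{t2} is the converse, for every genus and every matter system.

\subsection{Tree vertices and the composite vertex}

We recall the usual tree vertex of the free bosons \cite{FW,LPP}. Let $z=h_j(\xi_j)$ be cycling transformations depending smoothly on $x$, with the $h_j(0)$ distinct. They define a nonzero vertex $V^{\rm st}=X^{\rm st}\otimes\Omega^{\rm st}$ of ghost number 3. Its matter part is Gaussian with $A=\cO$, it is annihilated by $b(\T)$ and $\cL(\T)$, and
\begin{equation}\label{st}
\partial_aV^{\rm st}=V^{\rm st}\cL(w_a)\ ,\qquad w_a=\sum_j\frac{\partial_ah_j}{h_j'}\,\partial_{\xi_j}\ .
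\end{equation}
The physical vertex $U^{\rm st}=V^{\rm st}b(w_1)\cdots b(w_d)$ is BRST invariant. It vanishes nowhere when the $x^a$ are coordinates on the moduli space. Each matrix element involves finitely many Taylor coefficients, so the $h_j$ may be formal series.

Now let $U$ be nowhere zero and BRST invariant, with a connected Gaussian matter part whose matrix $S(x)$ is smooth. By Lemma \ref{l2} the surface is connected, so Theorem \ref{t1} gives
\[
\nu\leq d+3-3g-\delta\ .
\]
If $\nu=d+3$, then $g=\delta=0$, and $A=\cO$ by Lemma \ref{l2}. The function $z=f_{N,1}$ of (\ref{fin}) is then a global coordinate on the sphere. Its expansions on the legs are cycling transformations $h_j$, read off from one row of $S$, and so they are smooth in $x$. (Locally, a fixed projective transformation makes all the $h_j(0)$ finite.)

The identities $X\alpha(\cO)=0$ reduce every matrix element of $X$ to its value on a ground state. Hence $X=e^{\sigma(x;p)}X^{\rm st}$, where $\sigma$ is quadratic in the momenta. By Lemma \ref{l3}, $\Omega$ is proportional to $\Omega^{\rm st}$. So $V=\rho V^{\rm st}$, with $\rho=C(x)e^{\sigma(x;p)}$. Equations (\ref{flat}) and (\ref{st}) give
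\begin{equation}\label{rho}
V\cL(v_a-w_a)=(\partial_a\ln\rho)\,V\ .
\end{equation}
Multiplying by $\alpha(z)$, which annihilates $V$ and commutes with the momenta, we find $(v_a-w_a)(z)\in\cO$. This means $v_a-w_a\in\T$. The left side of (\ref{rho}) then vanishes by (\ref{VL}), so $\rho$ does not depend on $x$. We may also replace $v_a$ by $w_a$ in (\ref{UV}). This proves:

\begin{theorem}\label{t3}
A nowhere zero BRST invariant vertex with a connected Gaussian matter part has ghost number $\nu\leq d+3$. If $\nu=d+3$, then locally
\[
U=C\,e^{\sigma(p)}\,U^{\rm st}
\]
for some cycling transformations, with $C$ a constant and $\sigma$ a constant quadratic form in the momenta.
\end{theorem}

For $d=N-3$, the condition $\nu=d+3$ is the ghost number $N$ required in \cite{S}. The factor $e^{\sigma(p)}$ cannot be excluded, since functions of the momenta commute with $Q$. For $N=1$ and $d=0$, connectedness is automatic. Thus a Lorentz invariant squeezed state at zero momentum, times any ghost state of ghost number zero, is BRST closed if and only if it is a multiple of the surface state of a formal conformal map.

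We return to the composite vertex (\ref{comp}), taken before any integration. Let $U_1$ and $U_2$ be physical tree vertices with $N_1$ and $N_2$ legs, and put $N=N_1+N_2-2$. We take their parameters and that of ${\cal P}$ to be $d=N-3$ coordinates on the moduli space of the sewn sphere. We assume that the sums over intermediate states converge to smooth functions. The matter sum is then a nonzero multiple of $X^{\rm st}$ for the sewn sphere, by the matter gluing theorem \cite{NW,LPP}.

Let $G$ be any operator made of ghost oscillators, with parameter dependent coefficients, that lowers the ghost number by $k$. Then $U_c$ is a vertex in our sense, with matter part $X^{\rm st}$. The contraction pairs states whose ghost numbers add up to 3, so $U_c$ has ghost number $N_1+N_2-3+k=d+2+k$. By Lemma \ref{l1}, its surface is the sewn sphere. Applying Theorem \ref{t1} to $U_c$, and the last statement of Theorem \ref{t2} to $U^{\rm st}$, we obtain:

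\begin{corollary}\label{c1}
If $k\geq2$, the composite vertex is BRST invariant only when it vanishes. If $k=1$, it is BRST invariant if and only if
\[
U_1G{\cal P}U_2^\dagger=C\,U^{\rm st}
\]
for a constant $C$, where $U^{\rm st}$ is the physical $N$ string vertex of the sewn sphere.
\end{corollary}

So BRST invariance determines $G$ up to normalization and up to terms that drop out of the sewing. Insertions of the types $bcb$, $bcbcb,\dots$ give no new vertex, and the measure cannot be changed by a non-constant function of the moduli. The same argument applies if the extra ghosts are placed in the propagator. By Theorem \ref{t2}, it also applies to loops whenever the sewn matter part is that of a nowhere zero integrand of the operator formalism.

\section{Conclusions}

For vertices that are products of a matter part and a ghost part, BRST invariance was shown to imply the existence of a Riemann surface and the bound (\ref{bound}). At the largest ghost number allowed by the genus, it also implies the ghost overlap identities and the measure. The two checks made on a sewn tree vertex are therefore enough to identify it with the $N$ string vertex, up to a constant.

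The product form is essential, since without it one may add any BRST exact term to a vertex. The local coordinates we obtain are formal, because no growth condition was imposed, and the convergence of the sewing in Corollary \ref{c1} is a hypothesis. The superstring has not been treated.

\end{document}
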